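\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{mdresult}{Result}
\newenvironment{result}{\begin{mdframed}[backgroundcolor=lightgray!40,hidealllines=true]\begin{mdresult}}{\end{mdresult}\end{mdframed}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\spar}{\mathsf{SP}}

\title{Streaming and Communication Lower Bounds\\ for Load-Balancing via Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

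\begin{document}
\maketitle

\begin{abstract}
Load-balancing asks us to send every client of an $n$-vertex bipartite graph to an adjacent server so that the busiest server receives as few clients as possible. Assadi, Bernstein, Langley, Lau, and Wang (SODA 2025) proved that neither single-pass semi-streaming algorithms nor one-way protocols with $\widetilde O(n)$ communication can achieve an $n^{1/4-o(1)}$-approximation.

\medskip
We give a proof of this theorem in under two pages, using only the inequalities of Hoeffding and Jensen. It keeps their idea of projecting strings onto sets of coordinates. One counting argument replaces their entropy analysis, and since it allows matchings of all sizes at once, neither the sets nor the matchings need to be made uniform. The proof also covers polynomially small success probability.

\medskip
We then reprove their equivalences between one-way protocols, load-balancing sparsifiers, and Matching-Contractors. Here a greedy algorithm takes the place of linear programming duality, and the passage from protocols to sparsifiers loses one logarithmic factor instead of two.
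\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}

This paper concerns the \textbf{load-balancing} problem. The input is a bipartite graph $G=(L,R,E)$ with \emph{clients} $L$ and \emph{servers} $R$. Each client must be assigned to an adjacent server, and the cost of an assignment is the largest number of clients that share a server.

A semi-streaming algorithm~\cite{FKMSZ05} reads the edges of an $n$-vertex graph in an arbitrary order with $\widetilde O(n):=n\cdot(\log n)^{O(1)}$ bits of memory, and answers at the end of the stream. We only consider a single pass. In this model, Konrad and Ros\'en~\cite{KR13} gave an $O(\sqrt n)$-approximation, which Hoppenworth, Mahabadi, and Tarnawski~\cite{HMT26} recently improved to $\widetilde O(n^{1/3})$. The best known lower bound is $n^{1/4-o(1)}$, due to Assadi, Bernstein, Langley, Lau, and Wang~\cite{ABLLW25}.

\subsection{Our Contributions}

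We give a simpler proof of the main theorem of~\cite{ABLLW25}, including its quantitative form.

\begin{result}\label{res:main}
For every fixed $\eps\in(0,\frac18]$ and all large $n$, a one-way protocol that finds an $n^{1/4-2\eps}$-approximation to load-balancing with probability at least $n^{-\eps^2/3}$ must send $n^{1+\eps^2}$ bits. No semi-streaming algorithm finds an $n^{1/4-o(1)}$-approximation with probability $\frac23$.
\end{result}

\subsubsection*{Counting in Place of Entropy}

The hard inputs come from \emph{Matching-Contractors}. These graphs split into matchings, and the clients of each matching have few neighbors once that matching is removed. The proof in~\cite{ABLLW25} builds such a graph from a constant-weight code, whose size is found by Stirling's formula and an expansion of the resulting rate. Its communication bound first buckets the matchings by size, then compares upper and lower bounds on a conditional entropy, and treats sparse graphs separately.

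We replace this communication argument by a single count. It shows that a Matching-Contractor with $m$ edges and $k$ matchings, \emph{of any sizes}, forces
\[
\text{communication}\ \ge\ \frac{pm}{2}-k
\]
at success probability $p$. As sizes play no role, we can build the graph from unrestricted random sets and use it as it is. The only property we need from these sets is one application of Hoeffding's inequality.

\subsubsection*{A Greedy Algorithm in Place of Duality}

The authors of~\cite{ABLLW25} also show that protocols, sparsifiers, and Matching-Contractors determine one another. This is not needed for Result~\ref{res:main}, but it too has a short proof.

\begin{result}\label{res:equiv}
Up to polylogarithmic factors, and constant factors in $\alpha$, the following agree: the one-way communication complexity of $\alpha$-approximate load-balancing, the worst-case size of an $\alpha$-sparsifier, and the largest size of an $\alpha$-Matching-Contractor. In particular, for $N$ clients, a $C$-bit protocol yields $8\alpha$-sparsifiers with $O(C\log N)$ edges.
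\end{result}

The corresponding bound in~\cite{ABLLW25} is $O(C\log^2N)$. Their proof reduces the number of servers, writes a linear program, and rounds both the program and its dual. We keep only the sampling step of their dual rounding, and use it to choose the edges of the sparsifier one at a time.

\subsection{Previous Work}

Load-balancing sparsifiers, and the protocol based on them, are due to Konrad and Ros\'en~\cite{KR13}. The plan of relating communication, sparsification, and an extremal graph family goes back to the work of Goel, Kapralov, and Khanna~\cite{GKK12} on matchings. The closest work to ours is~\cite{ABLLW25}. We assume none of its statements, but we use the following ideas from it.
\begin{itemize}
\item For Result~\ref{res:main}: the definition of Matching-Contractors, their construction by coordinate projections, and the inputs with doubled and private servers, together with Observation~\ref{obs:reveal}.
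\item For Result~\ref{res:equiv}: testing a sparsifier on matchable sets, and extracting a Matching-Contractor by sampling sets and deleting conflicting edges.
\end{itemize}

Choosing a code at random is classical. Showing that a short message can certify only a few edges is also a familiar step in matching lower bounds; see~\cite{GKK12} and the compression bound of Assadi, Jiang, and Xiang~\cite{AJX26}. Our greedy algorithm follows Young's method~\cite{You95} of replacing randomized rounding by an exponential potential.

Finally, \cite{HMT26} gives an $n^{1/3-\Omega(1)}$-approximate protocol with $\widetilde O(n)$ bits. It also combines the framework of~\cite{ABLLW25} with equidistant codes to prove lower bounds for sparsifiers of linear size. For the semi-streaming lower bound itself, we know of no earlier proof other than the original.

\subsection{Roadmap and Technical Overview}

Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:construction} and~\ref{sec:cc} contain the entire proof of Result~\ref{res:main}.

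In Section~\ref{sec:construction}, the clients are the $N=2^d$ binary strings of length $d$. Each is adjacent to its restrictions to random sets $S_1,\dots,S_t$. On a subcube with free coordinates $S_i$, restriction to $S_i$ is injective. Restriction to any other $S_j$ forgets the coordinates in $S_i\setminus S_j$. There are about $d/4$ of them, so the subcube shrinks by a factor of about $N^{1/4}$.

In Section~\ref{sec:cc}, Alice hides a random bit in every edge, and Bob selects a matching. A correct answer reveals half the bits of that matching. We run Bob on \emph{all} of his $k$ inputs with the same message. The message, together with $k$ flags saying which answers are correct, determines all the revealed bits. Hence on average there can be no more revealed bits than message bits and flags.

Section~\ref{sec:greedy} proves Result~\ref{res:equiv}. We put weights on the matchable sets that still have too few neighbors. If there is no dense Matching-Contractor, then some edge gives a new neighbor to sets of large total weight, and we add that edge to the sparsifier.

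\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} The symbols $\lesssim$, $\gtrsim$, and $\asymp$ hide positive absolute constants, and $\log$ has base two. For $x\in\{0,1\}^d$ and $S\subseteq[d]$, we write $x_S\in\{0,1\}^S$ for the restriction of $x$ to $S$. We use Jensen's inequality in the form $2^{\Exp Y}\le\Exp\,2^Y$. We use Hoeffding's inequality~\cite{Hoe63} in the form $\Pr[B\le(q-\eps)d]\le e^{-2\eps^2d}$, where $B$ is binomial with parameters $d,q$ and $\eps>0$.

\paragraph{Graphs.} Graphs are simple and bipartite. Throughout, $n$ counts all vertices and $N$ counts clients. For $X\subseteq L$, the set of neighbors of $X$ in $G$ is $\Gamma_G(X)$. The clients covered by a matching $M$ form the set $L(M)$, and sets of this form are \textbf{matchable}.

\begin{definition}[\cite{ABLLW25}]
For $\alpha\ge1$, a graph $G$ is an \textbf{$\alpha$-Matching-Contractor} if its edge set is a disjoint union of nonempty matchings $M_1,\dots,M_k$ with
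\[
|\Gamma_{G\setminus M_i}(L(M_i))|\le |M_i|/\alpha\qquad\text{for all } i\in[k].
\]
\end{definition}

\paragraph{Load Balancing.} The \emph{load} of an assignment is the largest number of clients it sends to one server. Let $\opt(G)$ be the least possible load, or $\infty$ if some client is isolated. An $\alpha$-approximation is an assignment in $G$ of load at most $\alpha\cdot\opt(G)$.

\subsection{One-Way Communication Complexity}

Alice and Bob know $L$ and $R$, share random coins, and hold complementary parts of $E$. In a protocol of \textbf{cost} $C$, Alice sends a string in $\{0,1\}^C$ and Bob then outputs an assignment. The protocol is $\alpha$-approximate with success probability $p$ if, on every input with finite optimum, the output is an $\alpha$-approximation with probability at least $p$.

A streaming algorithm with $C$ bits of memory gives a protocol of cost $C$: Alice streams her edges and sends the memory state, and Bob finishes the run on his edges.

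\section{A Construction of Matching-Contractors from Random Sets}\label{sec:construction}

\begin{theorem}\label{thm:construction}
Let $0<\eps\le\frac18$, let $d\ge1/\eps^2$ be an integer, and put
\[
N:=2^d,\qquad t:=\lfloor e^{\eps^2d}\rfloor,\qquad \Delta:=N^{1/4-\eps}.
\]
There is a $(\Delta/t)$-Matching-Contractor with $N$ clients, $m=tN$ edges, at most $m/\Delta$ servers, and at most $m/\Delta$ matchings.
\end{theorem}

\begin{proof}
Choose $S_1,\dots,S_t\subseteq[d]$ independently and uniformly. For $i\ne j$, the size of $S_i\setminus S_j$ is binomial with parameters $d,\frac14$. Since $t(t-1)e^{-2\eps^2d}<1$, Hoeffding's inequality and a union bound let us fix the sets so that
\begin{equation}\label{eq:sets}
2^{|S_i\setminus S_j|}\ge\Delta\qquad\text{for all }i\ne j.
\end{equation}

The clients are the strings $x\in\{0,1\}^d$. The servers come in $t$ layers, where layer $j$ is $\{j\}\times\{0,1\}^{S_j}$. Join $x$ to $(j,x_{S_j})$ for every $j\in[t]$.

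For each $i$, partition the clients into subcubes according to their values outside $S_i$. The edges from such a subcube $Q$ to layer $i$ form a matching of size $|Q|=2^{|S_i|}$, and these matchings partition the edges. All other edges at $Q$ go to layers $j\ne i$. In such a layer, the number of neighbors of $Q$ is
\[
2^{|S_i\cap S_j|}=|Q|/2^{|S_i\setminus S_j|}\le|Q|/\Delta.
\]
Summing over $j$ shows that the graph is a $(\Delta/t)$-Matching-Contractor.

Finally, $t\ge2$, so by~\eqref{eq:sets} both $S_i$ and its complement have at least $\log\Delta$ elements. Thus each $i$ contributes at most $N/\Delta$ matchings and at most $N/\Delta$ servers.
\end{proof}

\section{Communication Complexity of Load-Balancing}\label{sec:cc}

We now show that every Matching-Contractor gives a communication lower bound.

\begin{theorem}\label{thm:cc}
Let $\alpha\ge1$, and let $G=(L,R,E)$ be a $4\alpha$-Matching-Contractor with $m\ge1$ edges and $k$ matchings. Every $\alpha$-approximate protocol with success probability $p$ for graphs with $|L|$ clients and $|L|+2|R|$ servers has cost
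\[
C\ge\frac{pm}{2}-k.
\]
\end{theorem}

Together with Theorem~\ref{thm:construction}, this gives the two parts of Result~\ref{res:main}.

\begin{corollary}\label{cor:cc}
There is an absolute constant $c$ for which the following holds. If $0<\eps\le\frac18$ and $n^{\eps^2}\ge c$, then every $n^{1/4-2\eps}$-approximate protocol for $n$-vertex graphs with success probability $p\ge n^{-\eps^2/3}$ has cost at least $n^{1+\eps^2}$.
\end{corollary}

\begin{corollary}\label{cor:stream}
No semi-streaming algorithm finds an $n^{1/4-2(\log n)^{-1/4}}$-approximation to load-balancing with probability at least $\frac23$.
\end{corollary}

\subsection{The Hard Input Distribution}

Let $M_1,\dots,M_k$ be the matchings of $G$. The clients are $L$. The servers are $R\times\{0,1\}$ together with one private server for each client. The two inputs are drawn independently.

\begin{mdframed}
\begin{itemize}
\item \textbf{Alice} draws $z\in\{0,1\}^E$ uniformly. For each $e=(u,v)\in E$, she holds the edge from $u$ to $(v,z_e)$.
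\item \textbf{Bob} draws $i\in[k]$ with probability $|M_i|/m$. He holds the edge from each client outside $L(M_i)$ to its private server.
\end{itemize}
\end{mdframed}

An output \textbf{reveals} $e=(u,v)\in E$ if it assigns $u$ to $(v,b)$ for some bit $b$. It is \textbf{correct} if it is an $\alpha$-approximation. A correct output uses only input edges, so in that case $b=z_e$.

\begin{observation}\label{obs:reveal}
A correct output on input $(z,i)$ reveals at least half the edges of $M_i$.
\end{observation}

\begin{proof}
Alice's copy of $M_i$ and Bob's edges form an assignment of load one, so a correct output has load at most $\alpha$. A client of $L(M_i)$ whose edge in $M_i$ is not revealed is assigned to $\Gamma_{G\setminus M_i}(L(M_i))\times\{0,1\}$. This set has at most $|M_i|/(2\alpha)$ servers, so it receives at most $|M_i|/2$ clients.
\end{proof}

\subsection{Analysis of the Input Distribution}

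\begin{proof}[Proof of Theorem~\ref{thm:cc}]
By averaging, fix the coins so that the protocol is correct with probability at least $p$ over $(z,i)$. Let $I(z)$ be the set of all $i$ for which it is correct on $(z,i)$, and put $W(z):=\sum_{i\in I(z)}|M_i|$. Then $\Exp W\ge pm$.

Group the strings $z$ by Alice's message and the set $I(z)$. There are at most $2^{C+k}$ classes. Within a class, $W$ is constant, and for each $i\in I(z)$ Bob gives one fixed output that is correct for every string in the class. The matchings are disjoint, so by Observation~\ref{obs:reveal} these outputs fix at least $W/2$ coordinates of $z$. The class therefore has probability at most $2^{-W/2}$, and contributes at most $1$ to $\Exp\,2^{W/2}$. By Jensen's inequality,
\[
2^{pm/2}\le\Exp\,2^{W/2}\le2^{C+k}.\qedhere
\]
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:cc} and~\ref{cor:stream}}

\begin{proof}[Proof of Corollary~\ref{cor:cc}]
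Put $\alpha:=n^{1/4-2\eps}$, and apply Theorem~\ref{thm:construction} with $n/8<N=2^d\le n/4$. Then $\Delta\asymp n^{1/4-\eps}$ and $t\asymp n^{\gamma\eps^2}$, where $\gamma:=\log e\in(1.44,1.45)$. Since $\eps\le\frac18$,
\[
\frac{\Delta}{t\alpha}\gtrsim n^{\eps-\gamma\eps^2}\ge n^{\eps^2}
\qquad\text{and}\qquad p\Delta\gtrsim n^{1/10}.
\]
So, for $c$ large enough, $\Delta/t\ge4\alpha$ and $p\Delta\ge4$. The graph is thus a $4\alpha$-Matching-Contractor with $|R|\le N$ and $k\le pm/4$. The inputs in Theorem~\ref{thm:cc} have at most $4N\le n$ vertices, and we pad them to $n$ with isolated servers. We obtain
\[
C\ge pm/4\gtrsim n^{1+(\gamma-1/3)\eps^2}\ge c^{1/10}\cdot n^{1+\eps^2},
\]
and a large $c$ absorbs the hidden constant.
\end{proof}

The graph just used is an $n^{1/4-2\eps}$-Matching-Contractor with at most $n$ vertices and at least $n^{1+\eps^2}$ edges. This also recovers~\cite[Result~4]{ABLLW25}.

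\begin{proof}[Proof of Corollary~\ref{cor:stream}]
For large $n$, apply Corollary~\ref{cor:cc} with $\eps=(\log n)^{-1/4}$. The algorithm needs $n\cdot2^{\sqrt{\log n}}$ bits of memory, which is not $\widetilde O(n)$.
\end{proof}

\section{Relating Matching-Contractors to Sparsifiers Greedily}\label{sec:greedy}

The proof of the main theorem is complete, and we turn to Result~\ref{res:equiv}.

\begin{definition}[\cite{KR13,ABLLW25}]
A spanning subgraph $H$ of $G$ is an \textbf{$\alpha$-sparsifier} if $\opt(H[X\cup R])\le\alpha\cdot\opt(G[X\cup R])$ for all $X\subseteq L$. We use the following quantities.
\begin{itemize}
\item $\spar(G,\alpha)$ is the fewest edges in an $\alpha$-sparsifier of $G$, and $\MC(G,\alpha)$ is the most edges in an $\alpha$-Matching-Contractor contained in $G$.
\item $\spar(N,\alpha)$ and $\MC(N,\alpha)$ are their maxima over graphs with $N$ clients.
\item $\CC(N,\alpha)$ is the least cost of an $\alpha$-approximate protocol with success probability $\frac23$ for $N$ clients and $N^2$ servers. Any larger fixed polynomial would serve equally well.
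\end{itemize}
\end{definition}

\begin{theorem}\label{thm:greedy}
For every graph $G$ with $N\ge2$ clients and every $\alpha\ge4$,
\[
\spar(G,\alpha)\lesssim\MC(G,\alpha/2)\cdot\log N.
\]
\end{theorem}

We need three elementary facts from earlier work. Their proofs are in Appendix~\ref{app:deferred}.

\begin{proposition}[\cite{KR13,ABLLW25}]\label{prop:easy}
Let $\alpha\ge1$ and $N\ge2$.
\begin{enumerate}
\item[(a)] If a spanning subgraph $H$ of $G$ has $|\Gamma_H(X)|\ge|X|/\lfloor\alpha\rfloor$ for every $X$ matchable in $G$, then $H$ is an $\alpha$-sparsifier.
\item[(b)] $\MC(N,2\alpha)\le2\cdot\spar(N,\alpha)$.
\item[(c)] $\CC(N,\alpha+1)\lesssim\spar(N,\alpha)\cdot\log N$.
\end{enumerate}
\end{proposition}

\subsection{Finding One Helpful Edge}

Fix $G$ and $\alpha\ge4$, and put $T:=\MC(G,\alpha/2)$. We may assume that $G$ has an edge, so $T\ge1$. Given a spanning subgraph $H$, call $X\subseteq L$ \textbf{deficient} if it is matchable in $G$ and $|\Gamma_H(X)|<|X|/\lfloor\alpha\rfloor$. An edge $(u,v)$ of $G$ \textbf{helps} $X$ if $u\in X$ and $v\notin\Gamma_H(X)$.

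\begin{lemma}\label{lem:edge}
Suppose that deficient sets exist, and give each a weight $w(X)>0$. Then some edge helps deficient sets of total weight at least $\frac1{192T}\sum_Xw(X)|X|$.
\end{lemma}

\begin{proof}
For each deficient $X$, take a matching with client set $X$ and drop its edges into $\Gamma_H(X)$. The remaining matching $M_X$ has at least $\frac34|X|>0$ edges, and all of them help $X$. Scale the weights so that the largest total weight helped by one edge is $\frac1{12}$. In particular, every $w(X)\le\frac1{12}$. We must show that $T\ge\frac1{16}\sum_Xw(X)|X|$.

Sample each deficient $X$ independently with probability $w(X)$. For a sampled $X$, let $M'_X$ consist of the edges of $M_X$ that help no other sampled set. Keep $M'_X$ if $|M'_X|\ge\frac58|X|$.

Every kept edge helps exactly one sampled set. Hence the kept matchings are disjoint, and if $M'_X$ is kept, then every kept edge outside $M'_X$ with its client in $X$ ends in $\Gamma_H(X)$. Since $\lfloor\alpha\rfloor\ge\frac45\alpha$,
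\[
|\Gamma_H(X)|\le\frac{5|X|}{4\alpha}\le\frac{|M'_X|}{\alpha/2}.
\]
So the kept matchings form an $(\alpha/2)$-Matching-Contractor, and for every outcome
\[
T\ge\sum_{X\text{ sampled}}\Big(|M'_X|-\frac58|X|\Big),
\]
as the matchings that are not kept contribute negative terms. Given that $X$ is sampled, a union bound shows that each edge of $M_X$ lies in $M'_X$ with probability at least $\frac{11}{12}$. Taking expectations and using $\frac{11}{12}\cdot\frac34-\frac58=\frac1{16}$ proves the lemma.
\end{proof}

\subsection{The Greedy Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Put $K:=384T$. We start with the edgeless graph $H_0$ and add one edge at a time until no set is deficient. By Proposition~\ref{prop:easy}(a), the final graph is an $\alpha$-sparsifier. For the graph $H_s$ after $s$ steps, define
\[
w_s(X):=\Big(\frac{e^{s/K}}{N}\Big)^{|X|}\cdot2^{-|\Gamma_{H_s}(X)|},
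\qquad
\Phi_s:=\sum_{X\text{ deficient in }H_s}w_s(X).
\]
To obtain $H_{s+1}$, add the edge given by Lemma~\ref{lem:edge} for $H_s$ and the weights $w(X):=e^{|X|/K}w_s(X)$. Then $w_{s+1}(X)$ equals $w(X)/2$ if this edge helps $X$, and $w(X)$ otherwise. No new set becomes deficient. Summing over the sets deficient in $H_s$, we get
\[
\Phi_{s+1}\le\sum_Xw(X)\Big(1-\frac{|X|}{K}\Big)\le\sum_Xw(X)\,e^{-|X|/K}=\Phi_s.
\]
Thus $\Phi_s\le\Phi_0\le(1+1/N)^N\le e$ at all times. If some $X$ is still deficient in $H_s$, then
\[
\Big(\frac{e^{s/K}}{2N}\Big)^{|X|}\le w_s(X)\le e,
\]
which forces $s\le K\ln(2eN)$. The algorithm therefore stops after $O(T\log N)$ steps.
\end{proof}

Theorem~2 of~\cite{ABLLW25} is stated for $\alpha\ge2$, but its proof invokes a lemma that needs $\alpha/2\ge2$, which is the range above. For $1\le\alpha<4$, Result~\ref{res:equiv} only needs $\spar(N,\alpha)\le N^2\le\MC(N,1)$. The first inequality follows from Proposition~\ref{prop:easy}(a) by keeping $\min\{\deg(u),N\}$ edges at each client $u$. The second follows by splitting $K_{N,N}$ into perfect matchings.

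\subsection{Proof of Result~\ref{res:equiv}: Sparsifiers and One-Way Communication}

Given Theorem~\ref{thm:greedy} and Proposition~\ref{prop:easy}(b,c), it remains to prove the following.

\begin{corollary}
For $N\ge6$ and $\alpha\ge1$, we have $\MC(N,4\alpha)\le84\cdot\CC(N,\alpha)$. Consequently, $\spar(N,8\alpha)\lesssim\CC(N,\alpha)\cdot\log N$.
\end{corollary}

\begin{proof}
Put $C:=\CC(N,\alpha)$. Take a $4\alpha$-Matching-Contractor with $N$ clients, $m=\MC(N,4\alpha)$ edges, $k$ matchings, and no isolated server. Each client has degree at most $1+N/4$, so $N+2|R|\le3N+N^2/2\le N^2$ and Theorem~\ref{thm:cc} applies.

The clients of a matching with fewer than four edges have no other edges, so there are at most $N$ such matchings. Hence $k\le m/4+N$, and $C\ge m/3-k\ge m/12-N$. Applying Theorem~\ref{thm:cc} to a single matching of size $N$ also gives $C\ge N/3-1\ge N/6$. Therefore $m\le12(C+N)\le84C$. The second claim follows from Theorem~\ref{thm:greedy}.
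\end{proof}

\appendix
\section{Deferred Proofs}\label{app:deferred}

\begin{proof}[Proof of Proposition~\ref{prop:easy}]
(a) Subsets of matchable sets are matchable. Hall's theorem, applied to $H$ with $\lfloor\alpha\rfloor$ copies of each server, therefore gives every matchable set an assignment in $H$ of load at most $\alpha$. A set with an assignment of load $\ell$ in $G$ splits into $\ell$ matchable sets, so it has an assignment of load at most $\alpha\ell$ in $H$.

(b) Let $H$ be an $\alpha$-sparsifier of a $2\alpha$-Matching-Contractor. Each $L(M_i)$ has an assignment in $H$ of load at most $\alpha$. At most $\alpha\cdot|M_i|/(2\alpha)$ of its clients can use edges outside $M_i$. So $H$ contains at least half of every $M_i$.

(c) Alice sends a smallest $\alpha$-sparsifier of her graph, using $O(\log N)$ bits per edge. Bob outputs the best assignment on these edges and his own. To bound its load, split the clients according to which player holds their edge in an optimal assignment of the whole graph $G$. Alice's part can be assigned in the sparsifier with load at most $\alpha\cdot\opt(G)$. Bob's part can be assigned along his edges with load at most $\opt(G)$. Adding the two loads proves the claim.
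\end{proof}

\end{document}
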